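\documentclass[a4paper, reqno]{amsart}

\usepackage[UKenglish]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}

\newcommand{\MM}{\mathfrak{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1 \rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Autf}{Autf}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
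\newcommand{\ind}{\mathop{\smile\hskip-0.65em\raisebox{0.4ex}{$\mid$}\hskip0.35em}\nolimits}

\title{Hyperimaginaries in supershort theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lascar strong types coincide with strong types in low simple theories and in supersimple theories. Both kinds of theories are short: no single formula has an infinite dividing chain. Stable and supersimple theories satisfy the stronger condition of being supershort, a local form of supersimplicity, and they eliminate hyperimaginaries. We show that these positive results do not extend to short theories, or even to supershort ones. For every compact metrisable group $G$ we construct a countable, one-based, supershort theory whose Lascar group is $G$. When $G$ is connected and non-trivial, this theory does not eliminate hyperimaginaries and its Lascar strong types differ from its strong types. Chernikov recently constructed a simple theory without elimination of hyperimaginaries, but that theory is not short.
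\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Forking in simple theories comes with two complications that are absent from stable theories. The independence theorem holds for Lascar strong types rather than for strong types (\cite{KP}), and canonical bases are hyperimaginaries rather than sets of imaginaries (\cite{HKP}). Both disappear if the theory eliminates hyperimaginaries, as stable theories do (\cite{PP}). Buechler, Pillay and Wagner proved elimination of hyperimaginaries for supersimple theories (\cite{BPW}). Buechler and Shami proved that Lascar strong types are strong types in low simple theories (\cite{Bue, Sha}). There are also positive results for small theories (\cite{Kim, PW}).

The supersimple case is not covered by the low case, because a supersimple theory need not be low (\cite{CK}). The two hypotheses do have a natural common weakening. A theory is \emph{short} if no formula has an infinite dividing chain, and it is \emph{supershort} if this remains so when each link of the chain may be a finite conjunction of instances of the formula (\cite{Cas, CW}). Low theories are short, while stable theories and supersimple theories are supershort. This leaves the question whether the theorems above are special cases of a theorem about short theories, or at least about supershort ones. In other words, does the theorem of Buechler, Pillay and Wagner need supersimplicity only one formula at a time?

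Some hypothesis beyond simplicity is needed. Hrushovski realised all compact groups as Lascar groups of simple Robinson theories (\cite{Hru}). Building on his idea, Chernikov has recently constructed a simple one-based first-order theory whose Lascar group is the circle, and he notes that the argument extends to every compact group (\cite{Che}). This is the work closest to ours. It does not decide the question above, since Chernikov's theory is not short (Remark \ref{rem:not-short}). In this paper we answer the question in the negative.

\textbf{Main results.} To each compact metrisable group $G$ we associate a complete theory $T_G$ in a countable many-sorted language. We prove that $T_G$ has quantifier elimination (Theorem \ref{thm:qe}), that it is simple and one-based (Theorem \ref{thm:simple}), that it is supershort (Theorem \ref{thm:supershort}) and that its Lascar group is $G$ (Theorem \ref{thm:lascar}). For connected non-trivial $G$ we obtain a supershort theory in which Lascar strong types differ from strong types and hyperimaginaries are not eliminated (Corollary \ref{cor:main}).

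\textbf{Challenges.} We take the general plan from \cite{Che}. Each element has a hidden position in $G$, and finite-valued labels on pairs approximate relative positions. A bound on the error of a label is a closed condition, while quantifier elimination asks that the solvability of a formula be an open condition on its parameters. Chernikov reconciles the two with a rapidly growing supply of unary functions: an element may point to some parameters, and in return its labels with them are allowed a slightly larger error. Our proof of the independence theorem also follows his.

An element that can use such an allowance at infinitely many levels of precision, for unrelated parameters, produces an infinite dividing chain. To prevent this we put each level of precision in a sort of its own, and give every element a parent in the next sort. The labels of $x$ are required to agree with those of its parent, and also with those of the parent of \emph{every} element to which $x$ points. So once $x$ points to something, and nothing points to $x$, its own parent is redundant and can be discarded (Lemma \ref{lem:reattach}). A formula involves only finitely many chains of parents, so this can be done only finitely often. This one observation gives both supershortness and quantifier elimination. In particular, it replaces the estimates along walks and the shortest path argument of \cite{Che}.

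\textbf{Overview.} Section \ref{sec:preliminaries} contains the definitions and standard facts that we use. In Section \ref{sec:layered} we introduce a universal class of structures. In Section \ref{sec:thin} we describe three operations on this class and use them to simplify extensions. Sections \ref{sec:qe}, \ref{sec:simplicity} and \ref{sec:supershort} establish quantifier elimination, simplicity and supershortness for the model completion. In Section \ref{sec:lascar} we compute the Lascar group.

\section{Preliminaries}
\label{sec:preliminaries}
\begin{convention}
Languages are many-sorted, and we allow structures in which some or all sorts are empty. We write $\gen{A}$ for the substructure generated by $A$. Given a complete theory we work in a monster model $\MM$, and parameter sets are small. Tuples of variables in formulas are finite.
\end{convention}

The following notions are from \cite{Bue, Cas, CW}.
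\begin{definition}
A \emph{dividing chain} is a consistent sequence of formulas $(\psi_i(x, b_i))_{i < \alpha}$ such that each $\psi_i(x, b_i)$ divides over $\{b_j : j < i\}$. A complete theory is:
\begin{enumerate}[label=(\roman*)]
\item \emph{low} if for every $\phi(x,y)$ there is a finite bound on the length of dividing chains of instances of $\phi$;
\item \emph{short} if for every $\phi(x,y)$ there is no infinite dividing chain of instances of $\phi$;
\item \emph{supershort} if for every $\phi(x,y)$ there is no infinite dividing chain of finite conjunctions of instances of $\phi$.
\end{enumerate}
\end{definition}

We write $\tp_\phi(a/B)$ for the set of instances of $\phi$ and $\neg \phi$ over $B$ that $a$ satisfies.
\begin{lemma}
\label{lem:criterion}
Suppose that for all $\phi(x,y)$, $a$ and $B$ there is a finite $B_0 \subseteq B$ such that $\tp_\phi(a/B)$ does not fork over $B_0$. Then the theory is supershort.
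\end{lemma}
\begin{proof}
Suppose that $a$ realises a dividing chain $(\psi_i(x,b_i))_{i < \omega}$ of conjunctions of instances of $\phi$. Apply the hypothesis to the set $B$ of all entries of the $b_i$. Then $B_0$ is contained in $b_{<i}$ for some $i$. So $\psi_i(x,b_i)$ divides over $B_0$, although it follows from $\tp_\phi(a/B)$.
\end{proof}

\begin{fact}[{\cite[Theorem 4.2]{KP}}]
\label{fact:kp}
Suppose that an automorphism invariant ternary relation $\ind$ on small subsets of $\MM$ satisfies the following properties.
\begin{enumerate}[label=(\roman*)]
\item Symmetry and finite character.
\item Transitivity: for $C \subseteq B \subseteq D$ we have $A \ind_C D$ if and only if $A \ind_C B$ and $A \ind_B D$.
\item Extension: for all $a$ and $C \subseteq B$ there is $a' \equiv_C a$ with $a' \ind_C B$.
\item Local character: for finite $a$ and any $B$ there is $C \subseteq B$ with $|C| \leq |T|$ and $a \ind_C B$.
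\item Independence theorem: if $M \subseteq B_1, B_2$ is a model, $B_1 \ind_M B_2$, $a_1 \equiv_M a_2$ and $a_i \ind_M B_i$ for $i = 1,2$, then there is $a$ with $a \equiv_{B_i} a_i$ for $i = 1,2$ and $a \ind_M B_1 B_2$.
\end{enumerate}
Then the theory is simple and $\ind$ is forking independence.
\end{fact}

A \emph{hyperimaginary} is a class of a $\emptyset$-type-definable equivalence relation. A theory \emph{eliminates hyperimaginaries} if each of them is interdefinable with a sequence of imaginaries. Let $\Autf(\MM)$ be the group generated by the automorphisms that fix some small model pointwise. Its orbits are the \emph{Lascar strong types} over $\emptyset$, and $\Gal_L(T) = \Aut(\MM)/\Autf(\MM)$ is the \emph{Lascar group}.
\begin{fact}[\cite{LP, CLPZ}]
\label{fact:lascar}
Let $m$ enumerate a small model $M$. The class of $\sigma \in \Aut(\MM)$ in $\Gal_L(T)$ depends only on $\tp(\sigma(m)/M)$. With the resulting quotient topology, $\Gal_L(T)$ is a compact, not necessarily Hausdorff, topological group. An automorphism fixes $\acl^{\mathrm{eq}}(\emptyset)$ pointwise if and only if its class lies in the identity component.
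\end{fact}

\section{Layered structures}
\label{sec:layered}
Fix a compact metrisable group $G$ with a compatible bi-invariant metric $d$. We will use without mention that
\[
d(gh, g'h') \leq d(g,g') + d(h,h') \quad \text{and} \quad d(g^{-1}, h^{-1}) = d(g,h).
\]
For $n < \omega$ put
\[
\eps_n = 16^{-n}, \qquad q_n = (n+1) \prod_{k < n} (q_k + 1).
\]
Choose a finite set $G_n \subseteq G$ that contains $1$ and is closed under inverses, together with a map $\rho_n : G \to G_n$ such that $d(\rho_n(g), g) \leq \eps_n$ for all $g \in G$.

Our language has a sort $X_n$ for each $n < \omega$, and for each $n$ it has the following finitely many symbols:
\begin{itemize}
\item a function $x \mapsto x^+$ from $X_n$ to $X_{n+1}$;
\item functions $f_{n,i} : X_n \to X_n$ for $1 \leq i \leq q_n$;
\item unary predicates $O_{n,i,g}$ on $X_n$ for $0 \leq i \leq q_n$ and $g \in G_n$;
\item binary predicates $R_{n,g}$ on $X_n$ for $g \in G_n$.
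\end{itemize}
We call $x^+$ the \emph{parent} of $x$. For $x \in X_n$ we put $f_{n,0}(x) = x$ and
\[
F(x) = \{ f_{n,i}(x) : 0 \leq i \leq q_n \}.
\]
Note that $x \in F(x)$. We say that $x$ \emph{points to} $y$, and write $x \to y$, if $y \in F(x) \setminus \{x\}$. A \emph{pair} will always consist of two elements of the same sort. It is \emph{free} if its elements are distinct and neither points to the other. All functions are unary, so a union of substructures is a substructure.

\begin{definition}
A structure is \emph{layered} if the following hold for all $n$.
\begin{enumerate}[label=(\roman*)]
\item For $x, y \in X_n$ there is exactly one $g \in G_n$ with $R_{n,g}(x,y)$. We call it the \emph{label} $[x,y]$. We have $[x,x] = 1$ and $[y,x] = [x,y]^{-1}$.
\item For $x \in X_n$ and $i \leq q_n$ there is exactly one $g \in G_n$ with $O_{n,i,g}(x)$, and it depends only on $x$ and $p = f_{n,i}(x)$. We call it the \emph{offset} $o(x,p)$.
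\item The relation $\to$ has no directed cycles.
\end{enumerate}
\end{definition}

The label $[x,y]$ is meant to approximate the position of $y$ relative to $x$. The offset $o(x,p)$ is meant to approximate the position of $p^+$ relative to $x$.

\begin{definition}
\label{def:K}
Let $\K$ be the class of layered structures $M$ that obey the three rules below, for all $n$ and all $x, y \in X_n(M)$, and that admit a phase.
\begin{enumerate}[label=(R\arabic*)]
\item For all $p, r \in F(x)$ we have $d\big(o(x,p)\,[p^+, r^+],\ o(x,r)\big) \leq 3 \eps_n$.
\item If $x \to y$ then $d\big([x,y],\ o(x,y)\,o(y,y)^{-1}\big) \leq 12 \eps_n$.
\item If $(x,y)$ is free then for all $p \in F(x)$ and $r \in F(y)$ we have
\[
d\big([x,y],\ o(x,p)\,[p^+, r^+]\,o(y,r)^{-1}\big) \leq 10 \eps_n.
\]
\end{enumerate}
Here a \emph{phase} is a function $t : M \to G$ such that for all $n$ and all $x, y \in X_n(M)$:
\begin{enumerate}[label=(P\arabic*)]
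\item $t(x^+) = t(x)\,o(x,x)$;
\item $d\big([x,y],\ t(x)^{-1} t(y)\big) \leq 16 \eps_n$.
\end{enumerate}
We call the distance in (P2) the \emph{error} of the pair $(x,y)$ with respect to $t$. The pair is \emph{accurate} if its error is at most $\eps_n$.
\end{definition}

Both (R3) and the error are symmetric in $x$ and $y$. Whenever we assign a label to $(x,y)$ it is understood that $(y,x)$ receives the inverse label. It will be important that the rules do not mention the phase.

\begin{lemma}
\label{lem:estimates}
Let $M$ be layered and let $t : M \to G$ satisfy \textup{(P1)}. Suppose that \textup{(R1)} holds in the sort $X_n$ and \textup{(P2)} holds in the sort $X_{n+1}$. Let $x, y \in X_n(M)$.
\begin{enumerate}[label=(\roman*)]
\item If $x \to y$ and the pair obeys \textup{(R2)} then its error is at most $16 \eps_n$.
\item If $(x,y)$ is free and obeys \textup{(R3)} then its error is at most $11 \eps_n$.
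\item If $(x,y)$ is free and accurate then it obeys \textup{(R3)}.
\end{enumerate}
\end{lemma}
\begin{proof}
Errors in $X_{n+1}$ are at most $16 \eps_{n+1} = \eps_n$. By (P1) we have $o(x,x) = t(x)^{-1} t(x^+)$, so for $p \in F(x)$ the product $o(x,x)[x^+, p^+]$ is within $\eps_n$ of $t(x)^{-1} t(p^+)$. By (R1) we get
\begin{equation}
\label{eq:offset}
d\big(o(x,p),\ t(x)^{-1} t(p^+)\big) \leq 4 \eps_n.
\end{equation}
In (i), this puts $o(x,y) o(y,y)^{-1}$ within $4 \eps_n$ of $t(x)^{-1} t(y)$. In (ii), we use (R3) with $p = x$ and $r = y$, where the product $o(x,x)[x^+, y^+] o(y,y)^{-1}$ is within $\eps_n$ of $t(x)^{-1} t(y)$. In (iii), we apply \eqref{eq:offset} to both $x$ and $y$ and find that every product in (R3) is within $9 \eps_n$ of $t(x)^{-1} t(y)$.
\end{proof}

\begin{lemma}
\label{lem:phase}
Let $t$ be a phase on $M \in \K$. For $x, y \in M$, of any sorts, $t(x)^{-1} t(y)$ is determined by the quantifier-free type of $(x,y)$ and depends continuously on it. Thus the phases on $M$ are exactly the left translates of $t$.
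\end{lemma}
\begin{proof}
For large $n$ let $x_n$ and $y_n$ be the iterated parents of $x$ and $y$ in $X_n$. By (P1) we have $t(x_n) = t(x) g_n$ and $t(y_n) = t(y) h_n$, where $g_n$ and $h_n$ are products of offsets. By (P2) the element $g_n [x_n, y_n] h_n^{-1}$ is within $16 \eps_n$ of $t(x)^{-1} t(y)$, and it is determined by finitely many atomic formulas in $(x,y)$. It is clear that a left translate of a phase is a phase.
\end{proof}

\begin{lemma}[Amalgamation]
\label{lem:amalgamation}
The class $\K$ is axiomatised by a universal theory. Suppose that $M_1, M_2 \in \K$ intersect in a common substructure $M_0$, possibly empty, and let $t_1$ and $t_2$ be phases on them that agree on $M_0$. Then $M_1 \cup M_2$ becomes a member of $\K$, with phase $t = t_1 \cup t_2$, when we set
\[
[x,y] = \rho_n\big(t(x)^{-1} t(y)\big) \quad \text{for } x \in X_n(M_1) \setminus M_0,\ y \in X_n(M_2) \setminus M_0.
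\]
In particular $\K$ has disjoint amalgamation.
\end{lemma}
\begin{proof}
Being layered and obeying the rules are universal conditions. A phase restricts to a phase on any substructure, and an ultralimit of phases is a phase on the ultraproduct. So $\K$ is closed under substructures and ultraproducts, and hence is universal.

In $M_1 \cup M_2$ a directed cycle would lie in the substructure generated by one of its elements, hence in $M_1$ or in $M_2$. So the union is layered. The function $t$ is clearly a phase, and the rules for old elements and old pairs still hold. The new pairs are free and accurate, so Lemma \ref{lem:estimates}(iii) applies to them. For the final claim, phases that agree on $M_0$ exist by Lemma \ref{lem:phase}.
\end{proof}

\section{Thin extensions}
\label{sec:thin}
We begin with three operations on $\K$. For the first, let $S \subseteq M$ be closed under parents. We define a layered structure $M|S$ on $S$ by keeping parents and labels, replacing $f_{n,i}(x)$ by $x$ whenever it is not in $S$, and keeping the offsets $o(x,p)$ for $p \in F(x) \cap S$.

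\begin{lemma}[Restriction]
\label{lem:restriction}
If $M \in \K$ and $S \subseteq M$ is closed under parents then $M|S \in \K$.
\end{lemma}
\begin{proof}
The relation $\to$ on $S$ is unchanged, so every inequality required by the rules in $M|S$ is also required in $M$. A phase on $M$ restricts to one on $M|S$.
\end{proof}

\begin{lemma}[Pointing]
\label{lem:pointing}
Let $M \in \K$ have phase $t$. Suppose that $x \in X_n(M)$ points to nothing and that nothing points to $x$. Let $Y \subseteq X_n(M) \setminus \{x\}$ have at most $q_n$ elements, and suppose that $(x,z)$ is accurate for all $z \in X_n(M) \setminus Y$. Redefine the $f_{n,i}(x)$ so that $F(x) = Y \cup \{x\}$, and put $o(x,y) = \rho_n(t(x)^{-1} t(y^+))$ for $y \in Y$. Then the resulting structure is in $\K$.
\end{lemma}
\begin{proof}
No cycle is created and $t$ is still a phase. Only the rules for $x$ and for pairs containing $x$ are affected. Each offset $o(x,p)$ is now within $\eps_n$ of $t(x)^{-1} t(p^+)$, and errors in $X_{n+1}$ are at most $\eps_n$. This gives (R1).

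For $y \in Y$ the pair $(x,y)$ was free in $M$, so its error is at most $11 \eps_n$ by Lemma \ref{lem:estimates}(ii). Since $o(x,y) o(y,y)^{-1}$ is within $\eps_n$ of $t(x)^{-1} t(y)$, we get (R2). The remaining pairs $(x,z)$ with $z \neq x$ are free and accurate, so they obey (R3) by Lemma \ref{lem:estimates}(iii).
\end{proof}

The next lemma is the reason why (R3) quantifies over all $p$ and $r$.

\begin{lemma}[Reattachment]
\label{lem:reattach}
Let $M \in \K$ and $x, y \in X_n(M)$. Suppose that $x \to y$ and that nothing points to $x$. Redefine $x^+$ to be $y^+$ and $o(x,x)$ to be $o(x,y)$, and change nothing else. Then the resulting structure is in $\K$.
\end{lemma}
\begin{proof}
The structure is still layered. Since nothing points to $x$, the two values that we changed do not occur in (R2). For the same reason they occur in (R1) and (R3) only when one of the bound variables $p$ and $r$ ranges over $F(x)$ and takes the value $x$. After the change, such an inequality is identical to the old inequality in which each such variable takes the value $y \in F(x)$ instead. So all rules hold.

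It remains to find a phase. Keep the old phase $t$ on the sorts $X_k$ with $k > n$, and define it on $X_n, X_{n-1}, \ldots, X_0$ in turn by $t(z) = t(z^+) o(z,z)^{-1}$. Then (P1) holds everywhere and (P2) holds for $k > n$. By Lemma \ref{lem:estimates}(i),(ii) and downward induction, (P2) also holds for $k \leq n$.
\end{proof}

By an \emph{extension} of $A \in \K$ we mean a member of $\K$ that contains $A$ as a substructure.

\begin{definition}
Let $N$ be an extension of $A$ and write $W_n = X_n(N) \setminus A$. We call $N$ \emph{thin} if every $W_n$ is finite and there is $n_0$ such that, for $n \geq n_0$, every element of $W_{n+1}$ is the parent of an element of $W_n$.

In that case $|W_n|$ is non-increasing for $n \geq n_0$, and we call its eventual value the \emph{width} of $N$. Taking $n_0$ least possible, we say that $n$ is \emph{late} if $n \geq n_0$ and $|W_n|$ equals the width. A thin extension is \emph{settled} if, for all sufficiently large $n$, no element of $W_n$ points to anything.
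\end{definition}

\begin{lemma}
\label{lem:thin}
Let $M$ be an extension of $A$, let $\phi(x,y)$ be quantifier-free and let $c$ be an $x$-tuple in $M$. Then there is a thin extension $N$ of $A$ that contains $c$, such that for all $a$ in $A$ we have $N \models \phi(c,a)$ if and only if $M \models \phi(c,a)$.
\end{lemma}
\begin{proof}
Every term contains just one variable. Let $V$ be the finite set consisting of the entries of $c$ and the values at $c$ of those subterms of $\phi$ whose variable is in $x$. Let $S$ be the closure of $A \cup \bigcup_{v \in V} F(v)$ under parents. By Lemma \ref{lem:restriction}, $N = M|S$ is a thin extension of $A$. Function values and unary predicates at elements of $A \cup V$ are the same in $N$ as in $M$, and so are all labels.
\end{proof}

We say that a quantifier-free formula is \emph{below $n$} if all of its subterms have their sorts among $X_0, \ldots, X_{n-1}$.

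\begin{lemma}[Width reduction]
\label{lem:width}
Let $N$ be a thin extension of $A$, let $n$ be late, and suppose that some element of $W_n$ points to something. Then there is a thin extension $N'$ of $A$ of smaller width, which has the same elements as $N$ in the sorts $X_0, \ldots, X_{n-1}$, and in which formulas below $n$ have the same truth values as in $N$.
\end{lemma}
\begin{proof}
The set of elements of $W_n$ that point to something is finite and non-empty. As there are no cycles, it contains an element $x$ to which none of its members points. Elements of $A$ point only to elements of $A$, so nothing at all points to $x$. Choose $y$ with $x \to y$ and apply Lemma \ref{lem:reattach}. Let $N'$ be the restriction of the result to the closure of $A \cup W_0 \cup \ldots \cup W_n$ under the new parent function.

Then $N'$ is a thin extension of $A$, and nothing has changed in the sorts before $X_n$. Every element of $X_{n+1}(N') \setminus A$ is the parent of an element of $W_n$. The new parent of $x$ is $y^+$, where $y \in A$ or $y \in W_n \setminus \{x\}$. Hence $|X_{n+1}(N') \setminus A| < |W_n|$, and the width has gone down.
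\end{proof}

The \emph{boundary} $\partial N$ of an extension $N$ of $A$ is the set of elements of $A$ of the form $x^+$ or $f_{n,i}(x)$ with $x \in N \setminus A$.

\begin{lemma}
\label{lem:boundary}
A settled extension has finite boundary.
\end{lemma}
\begin{proof}
For late $n$ the parents of the elements of $W_n$ cover $W_{n+1}$, which has the same size as $W_n$, so none of them is in $A$. For large $n$ no element of $W_n$ points to anything. Thus only finitely many elements of $N \setminus A$ contribute to the boundary.
\end{proof}

\section{Quantifier elimination}
\label{sec:qe}
We will show that every solvable quantifier-free formula has a solution in a finite extension, and that such an extension depends on only finitely much information about the base.

\begin{lemma}
\label{lem:support}
Let $N$ be a settled extension of $A$ and let $D_0 \subseteq A$ be finite. Then there is $D$ with $D_0 \subseteq D \subseteq A$ such that $S = D \cup (N \setminus A)$ has the following properties:
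\begin{enumerate}[label=(\roman*)]
\item $F(x) \subseteq S$ for all $x \in N \setminus A$;
\item $p^+ \in S$ for all $x \in S$ and $p \in F(x)$;
\item $S \cap X_n$ is finite for all $n$, and has at most $q_n$ elements for all large $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D$ be the least set that contains $D_0 \cup \partial N$ and contains $p^+$ whenever $p \in F(x)$ for some $x \in D$. Then (i) holds. To see (ii) for $x \in N \setminus A$, note that $p \in F(x)$ is either in $D$, in which case $p^+ \in D$, or in $N \setminus A$, in which case $p^+ \in (N \setminus A) \cup \partial N$.

The set $D_0 \cup \partial N$ is finite by Lemma \ref{lem:boundary}, and
\[
|D \cap X_n| \leq |D_0 \cup \partial N| \cdot \prod_{k < n} (q_k + 1).
\]
The sizes $|W_n|$ are bounded, so (iii) follows from the definition of $q_n$.
\end{proof}

By (ii), the rules for elements of $S$ and for pairs from $S$ mention only labels of pairs from $S$.

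\begin{lemma}
\label{lem:finite}
Let $A \in \K$ be non-empty, let $a$ be a tuple in $A$ and let $\phi(x,y)$ be quantifier-free. If $\phi(x,a)$ has a solution in an extension of $A$, then it has one in an extension $N$ with $N \setminus A$ finite.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:thin} there is a solution $c$ in a thin extension $N$. Choose these so that the width of $N$ is least possible. By Lemma \ref{lem:width}, $N$ is settled. We need to show that the width is $0$, so suppose that it is not.

Let $D$ and $S$ be given by Lemma \ref{lem:support}, for a non-empty $D_0$ that contains those values of subterms of $\phi(c,a)$ which lie in $A$. Fix a phase $t$ on $N$. For all $n$, $z \in W_n$ and $b \in X_n(A) \setminus D$, replace the label $[z,b]$ by $\rho_n(t(z)^{-1} t(b))$. Then $t$ is still a phase. The rules for elements and pairs from $S$, and for elements and pairs from $A$, are not affected. The relabelled pairs are accurate, and they are free by Lemma \ref{lem:support}(i), so they obey (R3) by Lemma \ref{lem:estimates}(iii). So the new structure is again an extension of $A$ in which $\phi(c,a)$ holds. We continue to call it $N$.

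Take a late $n$ so large that $\phi$ is below $n$, no element of $W_n$ points to anything, $D \cap X_n \neq \emptyset$ and $|S \cap X_n| \leq q_n$. As the width is positive we can pick $z \in W_n$. Lemma \ref{lem:pointing} applies to $z$ and the non-empty set $Y = (S \cap X_n) \setminus \{z\}$. It does not change any parents, so it produces a thin extension of the same width, for which $n$ is still late, in which $\phi(c,a)$ holds and $z$ points to something. Now Lemma \ref{lem:width} contradicts the minimality of the width.
\end{proof}

\begin{proposition}
\label{prop:open}
Let $\phi(x,y)$ be quantifier-free and suppose that $M \models \phi(c,a)$, where $M \in \K$. Then there is a quantifier-free $\theta(y)$, true of $a$, such that whenever $B \in \K$ and $B \models \theta(a')$, the formula $\phi(x,a')$ has a solution in an extension of $B$.
\end{proposition}
\begin{proof}
If $y$ is empty then we take $\theta = \top$ and use Lemma \ref{lem:amalgamation}. Otherwise let $A = \gen{a}$. By Lemma \ref{lem:finite} we may assume that $W = M \setminus A$ is finite, so in particular $M$ is a settled extension of $A$. Let $D$ and $S = D \cup W$ be as in Lemma \ref{lem:support}, such that $S$ contains $a$ and the values of all subterms of $\phi(c,a)$. Choose $k$ such that $\phi$ is below $k$ and such that $a$ and $W$ lie in the sorts before $X_k$. Put
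\[
E = \bigcup \{ F(z) : z \in D \cap X_n,\ n \leq k \}.
\]
This is a finite subset of $A$. For each $e \in E$ choose a term $\tau_e(y)$ with $\tau_e(a) = e$. Consider the atomic formulas of the forms
\[
y_j = \tau_e, \qquad \tau_e = \tau_{e'}, \qquad h(\tau_e) = \tau_{e'}, \qquad O_{n,i,g}(\tau_e), \qquad R_{n,g}(\tau_e, \tau_{e'}),
\]
where $e, e' \in E$ and $h$ is a function symbol. There are finitely many of them. Let $\theta(y)$ say that each has the truth value that it has at $a$.

Suppose that $B \models \theta(a')$. We identify each $e \in E$ with $\tau_e(a') \in B$, so that $a = a'$, and we assume that $B \cap W = \emptyset$. We define a structure on $N = B \cup W$ extending $B$. Elements of $W$ receive the function values and offsets that they have in $M$. These function values lie in $W \cup E$ by Lemma \ref{lem:support}. Pairs from $S$ that meet $W$ receive their labels from $M$. Extend a phase $t$ on $B$ to $W$, by downward recursion on the sort, using $t(z) = t(z^+) o(z,z)^{-1}$. Finally, each remaining pair $(z,b)$ with $z \in W \cap X_n$ and $b \in B$ receives the label $\rho_n(t(z)^{-1} t(b))$. These remaining pairs are free and accurate.

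The structure $N$ is layered, since a cycle would lie entirely in $B$ or entirely in $W$. The rules for elements of $W$, and for pairs from $S$ that meet $W$, involve only function values, offsets and labels within $W \cup E$ that are the same in $N$ as in $M$. So these rules hold in $N$. In particular (R1) holds everywhere, and (P1) holds by construction. The sorts from $X_k$ onwards are those of $B$, so (P2) holds there. Suppose that $n < k$ and that (P2) holds in $X_{n+1}$. Then in $X_n$ the pairs labelled as in $M$ satisfy (P2) by Lemma \ref{lem:estimates}(i),(ii), and the remaining new pairs obey (R3) by Lemma \ref{lem:estimates}(iii). By downward induction we conclude that $N \in \K$.

All subterms and atomic subformulas of $\phi(c,a)$ have the same values in $N$ as in $M$, so $N \models \phi(c,a')$.
\end{proof}

The passage from here to a model completion is standard, see also \cite{BY} and \cite[Proposition 3.1]{Che}.

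\begin{theorem}
\label{thm:qe}
There is a complete theory $T_G$ with quantifier elimination such that $\K$ is the class of substructures of models of $T_G$.
\end{theorem}
\begin{proof}
Let $\phi(x,y)$ be quantifier-free. In the space of quantifier-free $y$-types realised in $\K$, consider the set of those that are consistent with $\phi(x,y)$ in $\K$. It is closed by compactness and open by Proposition \ref{prop:open}, so it is defined by a quantifier-free formula $\theta_\phi(y)$. Let $T_G$ consist of the universal axioms of $\K$ and all sentences $\forall y (\theta_\phi(y) \leftrightarrow \exists x\, \phi(x,y))$.

By Lemma \ref{lem:amalgamation} these sentences hold in the existentially closed members of $\K$, and every member of $\K$ has an existentially closed extension. Clearly $T_G$ has quantifier elimination. It is complete because the language has no atomic sentences.
\end{proof}

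A single chain of parents starting in $X_0$, with trivial offsets, is a member of $\K$. So all sorts are non-empty in models of $T_G$.

\begin{convention}
From now on $\MM$ is a monster model of $T_G$ and $t$ is a fixed phase on it. By quantifier elimination and saturation, every small extension of a substructure $A \subseteq \MM$ embeds in $\MM$ over $A$. We will use this freely.
\end{convention}

\section{Simplicity}
\label{sec:simplicity}
\begin{theorem}
\label{thm:simple}
The theory $T_G$ is simple, and forking independence is given by
\[
A \ind_C B \quad \Longleftrightarrow \quad \gen{A} \cap \gen{B} \subseteq \gen{C}.
\]
In particular any $A$ and $B$ are independent over $\gen{A} \cap \gen{B}$, so $T_G$ is one-based.
\end{theorem}
\begin{proof}
We check the conditions of Fact \ref{fact:kp} for the displayed relation. Invariance, symmetry, finite character and transitivity are immediate. Local character holds because $\gen{a}$ is countable for finite $a$. For extension, we amalgamate $\gen{B}$ with a copy of $\gen{aC}$ disjointly over $\gen{C}$, and embed the result in $\MM$ over $\gen{B}$.

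Let $M$, $B_1$, $B_2$, $a_1$ and $a_2$ be as in the independence theorem. We may assume that $B_1$ and $B_2$ are substructures, so $B_1 \cap B_2 = M$. Let $A = \gen{aM}$ be a copy of $\gen{a_1 M} \cong \gen{a_2 M}$ that meets $B_1 \cup B_2$ exactly in $M$. Since $a_i \ind_M B_i$, we can give $A \cup B_i$ the structure of $\gen{a_i B_i}$, with $a$ corresponding to $a_i$. Give $B_1 \cup B_2$ the structure induced from $\MM$. These three members of $\K$ agree on their pairwise intersections $A$, $B_1$ and $B_2$. Any two elements of $N = A \cup B_1 \cup B_2$ lie in one of them, so together they define a structure on $N$.

Choose phases on the three structures that agree at one point of $M$. By Lemma \ref{lem:phase} they agree on the pairwise intersections, so their union is a function on $N$. Each requirement in the definition of $\K$, including the absence of cycles and the requirements on the phase, concerns a substructure generated by at most two elements. Such a substructure is contained in one of the three structures. So $N \in \K$. Embed $N$ in $\MM$ over $B_1 \cup B_2$. By quantifier elimination the image of $a$ is as required.
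\end{proof}

\section{Supershortness}
\label{sec:supershort}
\begin{theorem}
\label{thm:supershort}
In $T_G$, for every formula $\phi(x,y)$, every $x$-tuple $a$ and every set $B$ there is a finite $B_0 \subseteq B$ such that $\tp_\phi(a/B)$ does not fork over $B_0$. In particular $T_G$ is supershort.
\end{theorem}
\begin{proof}
We may assume that $\phi$ is quantifier-free. Let $A = \gen{B}$. By Lemma \ref{lem:thin} there is a thin extension $N$ of $A$ that contains a realisation $c$ of $\tp_\phi(a/B)$. Choose these so that the width of $N$ is least possible. Once $\phi$ is below $n$, Lemma \ref{lem:width} preserves the truth values of all instances of $\phi$ simultaneously. So $N$ is settled, and $\partial N$ is finite by Lemma \ref{lem:boundary}.

Embed $N$ in $\MM$ over $A$. Choose a finite $B_0 \subseteq B$ such that $\gen{B_0}$ contains $\partial N$ and those entries of $c$ that lie in $A$. Then $(N \setminus A) \cup \gen{B_0}$ is a substructure containing $c$, so $\gen{c} \cap \gen{B} \subseteq \gen{B_0}$. By Theorem \ref{thm:simple} the type $\tp(c/B)$ does not fork over $B_0$, and it contains $\tp_\phi(a/B)$. The final claim follows from Lemma \ref{lem:criterion}.
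\end{proof}

\begin{remark}
\label{rem:not-short}
For comparison we check that the theory of \cite{Che} is not short. Nothing else depends on this remark, in which we use the notation of \cite[Definitions 1.1 and 1.2]{Che}.

Take distinct elements $a$, $b_n$ and $c_n$ for $n < \omega$, and let all functions act as the identity except that $f_{n,0}(a) = b_n$. Let the $s_k(c_n, a)$ and $s_k(a, b_n)$ be the bounded solutions of
\[
s_k(c_n,a) = 10 + s_{k+1}(c_n,a)/r_k, \qquad s_k(a,b_n) = \gamma_{k,n} + s_{k+1}(a,b_n)/r_k,
\]
where $\gamma_{n,n} = 7$ and $\gamma_{k,n} = 10$ for $k \neq n$. Choose the phases so that $U_0(c_n,a) = U_0(a,b_n) = 0$, and make central choices on all other two-element sets. By \cite[Lemma 1.3(iv)]{Che}, the only walks of length more than one to be checked at level $k$ are the $(c_n, a, b_k)$, and for these $e_k > 5$. So this structure embeds in the monster model.

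Put $\sigma = s_0(c_n,a)$ and $\phi(x;y,z) = R_{0,0}(z,x) \wedge R_{0,0}(x,y)$. Every solution $x$ of $\phi(x; b_n, c_n)$ satisfies
\[
s_0(c_n,x) + s_0(x,b_n) = s_0(c_n,a) + s_0(a,b_n) < 2\sigma.
\]
If $x \neq c_n$ and $b_n \notin \bigcup_k F_k(x)$ then both summands on the left are at least $\sigma$, by \cite[Definition 1.2(3)]{Che}. So every solution has $b_n$ or $c_n$ in its definable closure. By disjoint amalgamation neither is algebraic over $b_{<n} c_{<n}$. Hence $(\phi(x; b_n, c_n))_{n < \omega}$ is a dividing chain, realised by $a$.
\end{remark}

\section{The Lascar group}
\label{sec:lascar}
\begin{theorem}
\label{thm:lascar}
The topological groups $\Gal_L(T_G)$ and $G$ are isomorphic.
\end{theorem}
\begin{proof}
For $\sigma \in \Aut(\MM)$ the function $t \circ \sigma$ is a phase. So by Lemma \ref{lem:phase} there is a unique $\chi(\sigma) \in G$ such that $t(\sigma(x)) = \chi(\sigma) t(x)$ for all $x$. This defines a homomorphism $\chi : \Aut(\MM) \to G$.

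To see that $\chi$ is surjective, let $g \in G$ and $a \in X_0(\MM)$. Give $\gen{a}$ the phase $t$, and give a disjoint copy $\gen{a'}$ the translate of this phase by $g$. Amalgamate the two by Lemma \ref{lem:amalgamation} and embed the result in $\MM$ over $\gen{a}$. Then $t(a') = g\, t(a)$ by Lemma \ref{lem:phase}. By quantifier elimination some automorphism $\sigma$ sends $a$ to $a'$, and then $\chi(\sigma) = g$.

An automorphism with a fixed point lies in $\ker \chi$, so $\Autf(\MM) \subseteq \ker \chi$. Conversely, let $\sigma \in \ker \chi$ and let $M$ be a small model. Amalgamate $M \cup \sigma(M)$ with a disjoint copy $M'$ of $M$ as in Lemma \ref{lem:amalgamation}, and embed the result in $\MM$ over $M \cup \sigma(M)$. For $x \in M \cup \sigma(M)$ and $y \in M'$ the label $[x,y]$ depends only on $t(x)$ and $y$. Since $t \circ \sigma = t$, the map that is $\sigma$ on $M$ and the identity on $M'$ is an isomorphism of substructures. By quantifier elimination it extends to an automorphism $\tau$, and $M'$ is an elementary substructure of $\MM$. As $\tau$ fixes $M'$ and $\tau^{-1} \sigma$ fixes $M$, we get $\sigma \in \Autf(\MM)$.

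So $\chi$ induces a group isomorphism $\Gal_L(T_G) \to G$. For $a \in M$ we have
\[
\chi(\sigma) = t(a) \cdot \big(t(a)^{-1} t(\sigma(a))\big) \cdot t(a)^{-1},
\]
which depends continuously on $\tp(\sigma(a)/M)$ by Lemma \ref{lem:phase}. By Fact \ref{fact:lascar} the isomorphism is thus a continuous bijection from a compact space to a Hausdorff space, and so it is a homeomorphism.
\end{proof}

\begin{corollary}
\label{cor:main}
Let $G$ be connected and non-trivial, for example the circle group. Then $T_G$ is a countable, one-based, supershort theory in which two elements have the same strong type but different Lascar strong types over $\emptyset$. Furthermore, $T_G$ does not eliminate hyperimaginaries.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:lascar} and Fact \ref{fact:lascar} every automorphism fixes $\acl^{\mathrm{eq}}(\emptyset)$ pointwise. Take $a \in X_0(\MM)$ and an automorphism $\sigma$ with $\chi(\sigma) \neq 1$. Then $a$ and $\sigma(a)$ have the same strong type. They have different Lascar strong types, because $\Autf(\MM)$ preserves $t$.

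The equivalence relation $t(x) = t(y)$ on $X_0$ is bounded, and it is type-definable over $\emptyset$ by Lemma \ref{lem:phase}. Let $e$ be the class of $a$. Every imaginary in $\dcl(e)$ has a bounded orbit, so it is algebraic and thus fixed by $\sigma$. Since $\sigma$ moves $e$, the hyperimaginary $e$ is not interdefinable with any sequence of imaginaries.
\end{proof}

Supersimplicity can also be weakened in another direction, by asking only that types of finite tuples have finite weight. Our construction does not address this: the iterated parents of one element can point to infinitely many independent elements, so $T_G$ has types of infinite weight.
\begin{question}
Suppose that $T$ is simple and that every type of a finite tuple has finite weight. Does $T$ eliminate hyperimaginaries?
\end{question}

\end{document}
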